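\documentclass[letterpaper,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\CC{\mathbf{C}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\PP{\mathbf{P}}
\newcommand\GG{\mathcal{G}}
\newcommand\tX{\widetilde X}
\newcommand\Ro{R^\circ}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\wt{wt}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Nash Problem for Schubert Varieties\\ in the Affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
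We solve the Nash problem for the spherical Schubert varieties in the affine
Grassmannian of any simple complex group: every essential valuation comes from
a component of the space of arcs through the singular locus. We index these
components by an explicit set of affine roots. In the simply laced case this
gives a closed formula for their number.
\end{abstract}

\section*{Introduction}

Let $G$ be a simple complex algebraic group of adjoint type, and let
$\Gr=G(\CC(\!(z)\!))/G(\CC[\![z]\!])$ be its affine Grassmannian. The orbits
$\Gr^\lambda$ of $G(\CC[\![z]\!])$ are indexed by the dominant coweights
$\lambda$, and their closures $X^\lambda$ are the \emph{spherical Schubert
varieties}. In this article we determine the families of arcs through the
singular locus of $X^\lambda$, and compare them with the divisors that no
resolution can avoid.

This comparison was proposed by Nash \cite{Nas95}. For any complex variety, he
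attached an essential valuation to each irreducible component of the space of
arcs through the singular locus. The resulting \emph{Nash map} is injective,
and he asked whether it is bijective. The answer is positive for surfaces
\cite{FP12,dFD16} and for toric varieties \cite{IK03}. There are
counterexamples in every dimension greater than two \cite{IK03,dF13,JK13}, among
them the threefold $xy=z^2-w^5$. So neither mild singularities nor a large
automorphism group guarantees bijectivity, and the question has to be decided
one class of varieties at a time. See \cite{GP07,BLM22,dFW23} for some other
classes, and \cite{dF16} for a survey.

\subsection{Bijectivity of the Nash map}

The singular locus of $X^\lambda$ is the union of the orbits $\Gr^\mu$ with
$\mu<\lambda$ \cite{EM99,MOV05}. The transversal slices to these orbits include
the nilpotent orbit closures of type $A$ and the minimal nilpotent orbit
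closures of all types. Our main result covers all of them.

\begin{introtheorem}\label{thmA}
For every $G$ and every $\lambda$, the Nash map of $X^\lambda$ is bijective.
The same holds for the transversal slice to any orbit $\Gr^\mu$ in $X^\lambda$.
\end{introtheorem}

The closest earlier result that we know is due to Docampo and Nigro
\cite{DN17}, who proved bijectivity for Schubert varieties in the ordinary
Grassmannian. They use a resolution on which the preimage of the singular locus
has as many components as the singular locus itself, so that the two sides of
the Nash map can be counted at once. For $X^\lambda$ such a resolution need not
exist. A component of the singular locus can carry many essential valuations,
and further ones can be centered on smaller orbits (Example~\ref{ex:C}). We do
not treat closures of Iwahori orbits.

\subsection{Nash valuations and affine roots}

We regard roots as linear functions on the real span of the coweights. For a
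positive root $\alpha$, let $r_\alpha\in\{1,2,3\}$ be the squared length of a
long root divided by that of $\alpha$. To a pair $a=(\alpha,n)$ with $n\in\ZZ$
we attach the affine function $a^\vee=r_\alpha(\alpha-n)$. These functions are,
up to sign, the real coroots of the loop group. Put
\[
 R=\{(\alpha,n):\alpha>0,\ 0\le n\le\alpha(\lambda)\},\qquad
 \Ro=\{(\alpha,n):\alpha>0,\ 0<n<\alpha(\lambda)\}.
\]
We call $a\in\Ro$ \emph{decomposable} if
\begin{equation}\label{eq:dec}
 a^\vee=b^\vee+c_1^\vee+\dots+c_k^\vee
 \qquad\text{with } b\in\Ro,\quad c_1,\dots,c_k\in R,\quad k\ge1,
\end{equation}
and \emph{indecomposable} otherwise.

\begin{introtheorem}\label{thmB}
The essential valuations of $X^\lambda$, and hence the components of the space
of arcs through its singular locus, are in bijection with the indecomposable
elements of $\Ro$.
\end{introtheorem}

This is parallel to the description of the essential valuations of a toric
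variety as minimal lattice points \cite{IK03}. When all roots have the same
length the answer can be read off the Dynkin diagram.

\begin{introtheorem}\label{thmC}
Assume that $G$ is simply laced, with simple roots $\alpha_i$, and put
$m_i=\alpha_i(\lambda)$. The number of components of the space of arcs through
the singular locus of $X^\lambda$ is
\[
 \sum_i\max(m_i-1,0)\ +\ \#\{J:\ m_i=\langle\alpha_i,\theta_J^\vee\rangle
 \text{ for all } i\in J\}.
\]
Here $J$ runs over the connected subdiagrams with at least two nodes, and
$\theta_J$ is the highest root of $J$.
\end{introtheorem}

The three theorems are proved together in Section~\ref{sec:contr}. A resolution
by galleries reduces the search for essential valuations to finitely many
divisors, labeled by elements of $\Ro$ (Section~\ref{sec:div}). We record the
contact of an arc with the Schubert divisors as a sum of affine coroots. This
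quantity is additive when the arc deforms, so an indecomposable label yields a
component of the space of arcs (Section~\ref{sec:wedge}). For each remaining
divisor we construct a smooth model on which it is contracted.
Section~\ref{sec:walls} contains the combinatorial statement that two kinds of
contraction suffice.

\section{Arcs and essential valuations}\label{sec:arcs}

This section fixes the definitions and collects the general results that we
use. Varieties are integral, separated and of finite type over $\CC$.

\subsection{The Nash map}

As in \cite{IK03}, a \emph{resolution} of $X$ is a proper birational morphism
$Y\to X$, with $Y$ smooth, which is an isomorphism over the smooth locus
$X_{\rm reg}$. A valuation $v=\ord_E$, where $E$ is a prime divisor on a smooth
birational model $Z\to X$, is \emph{essential} if its center on every
resolution is an irreducible component of the preimage of $\Sing X$. Some
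authors allow resolutions to modify $X_{\rm reg}$. That convention gives at
most as many essential valuations, so our results hold for it too.

Let $X_\infty$ be the arc space of $X$, and let $X_\infty^{\rm sing}$ be the
closed subset of arcs with origin in $\Sing X$. Let $N_v\subset X_\infty$ be the
closure of the image of the set of arcs on $Z$ with origin in $E$. It is
irreducible and depends only on $v$, and its generic arc induces $v$. We call
$v$ a \emph{Nash valuation} if $N_v$ is an irreducible component of
$X_\infty^{\rm sing}$.

\begin{theorem}[\cite{Nas95}; {\cite[\S2]{IK03}}]\label{thm:nash}
Every irreducible component of $X_\infty^{\rm sing}$ is $N_v$ for a unique $v$,
and this $v$ is essential.
\end{theorem}

A \emph{wedge} is a morphism $\Spec F[\![s,t]\!]\to X$, where $F\supset\CC$ is a
field. Its \emph{special arc} is the restriction to $s=0$, and its
\emph{generic arc} is the induced morphism $\Spec F(\!(s)\!)[\![t]\!]\to X$.
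Wedges were brought into the subject by Lejeune-Jalabert \cite{LJ80}. We need
Reguera's curve selection lemma.

\begin{theorem}[{\cite[Cor.~4.8]{Reg06}}; see also \cite{dFD16}]\label{thm:csl}
Let $v$ be centered in $\Sing X$ and not a Nash valuation. There is a wedge
whose special arc lies over the generic point of $N_v$, and whose generic arc
lies in $X_\infty^{\rm sing}\setminus N_v$.
\end{theorem}

\subsection{Open models and fibrations}

The models that we construct are not proper, and they live over a fiber bundle
above $X^\lambda$. The next two lemmas show that they can still be used.

\begin{lemma}\label{lem:open}
Let $M\to X$ be a birational morphism from a smooth variety which is an open
immersion over $X_{\rm reg}$. If an essential valuation has a center on $M$,
then this center is a component of the preimage of $\Sing X$.
\end{lemma}

\begin{proof}
Glue $M$ and $X_{\rm reg}$ along $M\times_XX_{\rm reg}$. The result $M'$ is
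smooth and separated, and $M'\to X$ is an isomorphism over $X_{\rm reg}$. By the
theorems of Nagata and Hironaka, $M'$ is an open subset of a resolution of $X$.
\end{proof}

\begin{lemma}\label{lem:fib}
Let $\tX\to X$ be a Zariski locally trivial fibration whose fiber is a smooth
variety $F$. For $v=\ord_E$ over $X$, let $\tilde v$ be the valuation given by
the preimage of $E$.
\begin{enumerate}
\item The map $v\mapsto\tilde v$ is a bijection between the Nash valuations of
$X$ and those of $\tX$.
\item If $v$ is essential, so is $\tilde v$.
\end{enumerate}
In particular, if the Nash map of $\tX$ is bijective, so is that of $X$.
\end{lemma}

\begin{proof}
The map $\tX_\infty\to X_\infty$ is locally trivial with irreducible fiber
$F_\infty$. The preimages of $N_v$ and $X_\infty^{\rm sing}$ are $N_{\tilde v}$
and $\tX_\infty^{\rm sing}$. This proves (1).

For (2), let $C$ be the center of $\tilde v$ on a resolution $Y$ of $\tX$.
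Suppose that $C\subsetneq C'$, where $C'$ is closed, irreducible and maps to
$\Sing\tX$. Restrict to an open set $U\times F\subset\tX$ such that $U$ meets the
center of $v$. Both $C$ and $C'$ dominate $F$. For general $f\in F$, the fiber
$Y_f$ is a resolution of $U$, and the fibers $C_f\subset C'_f$ have pure
dimensions $\dim C-\dim F<\dim C'-\dim F$. The rational map
$Z\times F\dashrightarrow Y$ is defined at the generic point of $E\times F$,
hence at that of $E\times\{f\}$. So the center of $v$ on $Y_f$ lies in $C_f$.
This contradicts Lemma~\ref{lem:open}.
\end{proof}

\section{Walls}\label{sec:walls}

Here we isolate the combinatorics. We introduce a property of elements of
$\Ro$, called rigidity, and prove that it implies indecomposability. Later we
will see that the label of an essential valuation is rigid.

\subsection{Definitions}

Let $\Phi$ be the root system of $G$, with simple roots $\alpha_i$ and
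fundamental coweights $\varpi_i$. In the simply laced case all roots count as
long. Fix $\lambda=\sum m_i\varpi_i$, and let $V$ be the real span of the
$\varpi_i$. We identify $a=(\alpha,n)$ with the \emph{wall}
$H_a=\{x\in V:\alpha(x)=n\}$, and call $n$ its \emph{level}. The point reflection
$x\mapsto\lambda-x$ sends $a$ to $\bar a=(\alpha,\alpha(\lambda)-n)$. It
preserves $R$, $\Ro$ and decomposability.

Consider the convex set
\[
 A=\{x\in V:\ 0\le\alpha(x)<\max(1,\alpha(\lambda))\text{ for all }\alpha>0\}.
\]
The walls meeting its interior are those of $\Ro$. We will often use that
\begin{equation}\label{eq:box}
 \textstyle\sum_i t_im_i\varpi_i\in A\qquad\text{whenever } 0\le t_i<1
 \text{ for all } i.
\end{equation}

For $x\in V$ let $\Phi_x=\{\alpha\in\Phi:\alpha(x)\in\ZZ\}$, with the positive
system induced from $\Phi$. For a positive root $\beta$ put
\[
 N(\beta)=\{\alpha>0:\ s_\beta\alpha<0,\ \alpha\ne\beta\}.
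\]
A simple root in $N(\beta)$ is called a \emph{descent} of $\beta$. If $\beta$ is
not simple, the descents are the $\alpha_i$ with
$\langle\beta,\alpha_i^\vee\rangle>0$, and there is at least one. The following
facts are elementary.
\begin{enumerate}
\item[(N1)] If $\alpha\in N(\beta)$, then $\alpha'=-s_\beta\alpha\in N(\beta)$ and
$\alpha+\alpha'=\kappa\beta$, where $\kappa=\langle\alpha,\beta^\vee\rangle\ge1$.
Moreover $\langle\beta,\alpha^\vee\rangle=1$ unless $\beta$ is long and $\alpha$
is short.
\item[(N2)] A positive root $\beta\in\Phi_x$ is simple in $\Phi_x$ if and only if
$N(\beta)\cap\Phi_x=\emptyset$.
\item[(N3)] If $\beta$ is long, $N(\beta)$ consists of the positive roots $\alpha$
for which $\beta-\alpha$ is a positive root.
\end{enumerate}

\begin{lemma}\label{lem:indec}
A wall $a=(\beta,j)\in\Ro$ is indecomposable in each of the following cases.
\begin{enumerate}
\item The root $\beta$ is simple.
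\item We have $\beta(\lambda)=2$, every descent $\alpha_i$ of $\beta$ has $m_i>0$,
and either $\beta$ is long or its support consists of short roots.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear part of \eqref{eq:dec} expresses $\beta^\vee$ as a sum of at least
two positive coroots. This is impossible in case (1).

In case (2) we have $j=1$, and every root $\gamma$ occurring in \eqref{eq:dec}
has $r_\gamma\ge r_\beta$. All the terms are $\le0$ at $0$ and $\ge0$ at
$\lambda$, while $a^\vee$ takes the values $-r_\beta$ and $r_\beta$ there. As
$b\in\Ro$, it follows that the root $\gamma$ of $b$ has the same length as
$\beta$, and that the roots of the $c_l$ vanish on $\lambda$. The coroots of
the latter pair nonpositively with $\beta$. Hence
$\langle\beta,\gamma^\vee\rangle\ge2$. So $\gamma=\beta$ and $k=0$, a
contradiction.
\end{proof}

\subsection{Rigid walls}

Fix a general point $\zeta$ of the dominant chamber and a small
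$\varepsilon>0$. Order $\Ro$ by the time at which the line
$\tau\mapsto\tau\lambda+\varepsilon\zeta$ crosses the wall, that is, by the
value of $(n-\varepsilon\alpha(\zeta))/\alpha(\lambda)$.

\begin{definition}
Consider the following conditions on $a=(\beta,j)\in\Ro$.
\begin{enumerate}
\item[(R1)] No root of $N(\beta)$ takes an integer value on $H_a\cap A$.
\item[(R2)] If $\Ro$ contains a wall $(\alpha,n)$ later than $a$ with
$\alpha\in N(\beta)\cup\{\beta\}$, then the first such wall has
$\langle\beta,\alpha^\vee\rangle\ne1$.
\end{enumerate}
We say that $a$ is \emph{rigid} if both $a$ and $\bar a$ satisfy (R1) and (R2).
\end{definition}

In the next three lemmas $a=(\beta,j)$ is rigid and $\beta$ is not simple. We
write $m=\beta(\lambda)$ and $\tau=j/m$. The point $\tau\lambda$ lies in
$H_a\cap A$, so (R1) shows that $m_i>0$ for every descent $\alpha_i$.

\begin{lemma}\label{lem:tame}
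The wall $a$ is indecomposable if $\beta$ is short. The same holds if $\beta$ is
long and satisfies the following condition:
\begin{enumerate}
\item[{\rm(L)}] for each short $\alpha\in N(\beta)$ there is a long
$\tilde\alpha\in N(\beta)$ such that $\tilde\alpha-\alpha$ is a sum of simple
roots vanishing on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $a$ is the only wall of $\Ro$ whose root is in
$N(\beta)\cup\{\beta\}$. By (R1), another such wall does not pass through
$\tau\lambda$. After replacing $a$ by $\bar a$ if necessary, we may assume that
there is one later than $a$. Let $(\alpha,n)$ be the first.

Take $\gamma,\gamma'\in N(\beta)$ with $\gamma+\gamma'=\kappa\beta$. Where our
line crosses $H_a$, the values of $\gamma$ and $\gamma'$ are not integers, and
their ceilings add up to $\kappa j+1\le\kappa(j+1)$. So one of them passes its
ceiling before $\beta$ reaches $j+1$. Thus $\alpha\ne\beta$. If $\beta$ is long
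then $\alpha$ is long, since otherwise $(\tilde\alpha,n)$ would come between $a$
and $(\alpha,n)$. By (N1) we get $\langle\beta,\alpha^\vee\rangle=1$. This
contradicts (R2) and proves the claim.

It follows that $m=2$ and that $\gamma(\lambda)\le1$ for all $\gamma\in N(\beta)$.
Hence $\kappa=1$ in (N1). If $\beta$ is short, this says that all inversions of
$s_\beta$ are short. A reduced word for $s_\beta$ then involves only short
simple roots, so the support of $\beta$ consists of short roots. In either case
Lemma~\ref{lem:indec}(2) applies.
\end{proof}

In the simply laced case (L) is vacuous, and the next two lemmas are not needed.

\begin{lemma}\label{lem:path}
If $\beta$ is a simple root of the subsystem of long roots, then $a$ is
indecomposable.
\end{lemma}

\begin{proof}
By inspection, the support of $\beta$ has type $C_k$ with $k\ge2$, or type $G_2$
with $k=2$. Numbering its nodes along the diagram, we have
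$\beta=r(\alpha_1+\dots+\alpha_{k-1})+\alpha_k$, where $\alpha_k$ is the only long
node and $r=r_{\alpha_1}$. Thus $\beta^\vee=\alpha_1^\vee+\dots+\alpha_k^\vee$.

In a decomposition \eqref{eq:dec}, the supports of the roots divide
$\{1,\dots,k\}$ into at least two intervals. The term containing the first node
is $r(\alpha-n)$, with $\alpha$ short and $0\le n\le\alpha(\lambda)$. The other
terms add up to $\beta'-j'$, where $\beta'=\beta-r\alpha$ and $j=rn+j'$.
Evaluation at $0$ and $\lambda$ gives $0\le j'\le\beta'(\lambda)$. Since one of
the terms comes from $\Ro$, we have $0<n<\alpha(\lambda)$ or
$0<j'<\beta'(\lambda)$. Passing to $\bar a$ if necessary, we may therefore assume
that
\[
 n<\max(1,\alpha(\lambda)),\qquad j'<\max(1,\beta'(\lambda)).
\]
The supports of $\alpha$ and $\beta'$ are disjoint, so \eqref{eq:box} provides a
point $x\in A$ with $\alpha(x)=n$ and $\beta'(x)=j'$. Then $x\in H_a$. As
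$\alpha\in N(\beta)$, this contradicts (R1).
\end{proof}

\begin{lemma}\label{lem:desc}
Let $\alpha_i$ be a descent of $\beta$, let $p$ be its coefficient in $\beta$, and
put $d=m-pm_i$. Then either $d<p$, or $m_i=1$ and $d=p=j$. If $p=1$, then $m=2$.
\end{lemma}

\begin{proof}
We may assume that $j\le m/2$. There is no integer $n$ with $0\le n<m_i$ and
$0\le j-pn<d$. Otherwise $\alpha_i$ would take the value $n$ at the point
\[
 n\varpi_i+\frac{j-pn}{d}\,(\lambda-m_i\varpi_i)\ \in\ H_a\cap A.
\]
Suppose that $d\ge p$. Trying $n=\lfloor j/p\rfloor$ shows that $j\ge pm_i$, and
trying $n=0$ shows that $j\ge d$. Since $2j\le pm_i+d$, we get $j=pm_i=d$. Now
trying $n=1$ shows that $m_i=1$. Finally, $p=1$ and $d=0$ would give
$\alpha_i(\tau\lambda)=j$, against (R1). So $p=1$ forces $m_i=d=1$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Every rigid wall is indecomposable.
\end{theorem}

\begin{proof}
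Let $a=(\beta,j)$ be rigid, with $j\le m/2$. By the four preceding lemmas, we may
assume that $\Phi$ is not simply laced, and that $\beta$ is long, is not simple
among the long roots, and has no descent of coefficient $1$. We go through the
roots with these properties. In each case we verify (L), so that
Lemma~\ref{lem:tame} applies, or we contradict (R1).

Membership in $N(\beta)$ is checked with (N3). We apply Lemma~\ref{lem:desc} to
the indicated descent, so that $d\le p$. If $d=p$, then $m_i=1$ and
$\lambda/2\in H_a\cap A$. Roots of $F_4$ are written as strings of
coefficients, with $\alpha_1,\alpha_2$ long.

\smallskip\noindent\emph{Support of type $B$:}
$\beta=\alpha_{b-1}+2(\alpha_b+\dots+\alpha_n)$, with $\alpha_n$ short and $b<n$.
This includes the root $1220$ of $F_4$. The descent is $\alpha_b$, with $p=2$. The
short roots in $N(\beta)$ are $\gamma=\alpha_b+\dots+\alpha_n$ and $\beta-\gamma$.
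If $m_n=0$, then (L) holds with $\tilde\alpha=\alpha+\alpha_n$. Otherwise $d=2$
and $\gamma(\lambda/2)=1$.

\smallskip\noindent\emph{The highest root of $G_2$:} $\beta=3\alpha_1+2\alpha_2$.
The descent is $\alpha_2$, and $d=3m_1\le2$ gives $m_1=0$. So (L) holds with
$\tilde\alpha=3\alpha_1+\alpha_2$.

\smallskip\noindent\emph{The root $1222$.} The descents are $\alpha_2$ and
$\alpha_4$, so $m_4>0$. For $\alpha_2$ we have $d=m_1+2m_3+2m_4\le2$. Hence
$\lambda=\varpi_2+\varpi_4$, and $1111\in N(\beta)$ has value $1$ at $\lambda/2$.

\smallskip\noindent\emph{The root $2342$.} The descent is $\alpha_1$, and
$d=3m_2+4m_3+2m_4\le2$. If $d=0$, then (L) holds with $\tilde\alpha=1342$.
Otherwise $\lambda=\varpi_1+\varpi_4$, and $1111\in N(\beta)$ has value $1$ at
$\lambda/2$.

\smallskip\noindent\emph{The root $1342$.} The descent is $\alpha_2$, and
$d=m_1+4m_3+2m_4\le3$, so $m_3=0$. The short roots in $N(\beta)$ are $0110$,
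$0111$, $0121$, $1221$, $1231$, $1232$. If $m_4=0$, then (L) holds with
$\tilde\alpha=0122$ for the first three and $\tilde\alpha=1242$ for the others.
If $m_4=m_1=1$, then $d=3$ and $0121$ has value $1$ at $\lambda/2$. If $m_4=1$
and $m_1=0$, then $j\le m/2<3m_2$, so $H_a\cap A$ contains
\[
 \tfrac13(j-2t)\varpi_2+t\varpi_4\qquad\text{for } 0\le t<1,\quad t\le j/2.
\]
At this point $1220\in N(\beta)$ has value $\frac23(j-2t)$. For $j=1$ this
vanishes at $t=1/2$. For $j\ge2$ it sweeps an interval of length $4/3$, which
contains an integer.

\smallskip\noindent\emph{The root $1242$.} The descent is $\alpha_3$, and
$d=m_1+2m_2+2m_4\le4$. Consider
\[
 x=\frac{j-1}{m}\,\lambda+\frac12\,\varpi_4\ \in H_a.
\]
In a positive root $\gamma\ne\alpha_4$, the coefficient of $\alpha_4$ is at most
that of $\alpha_3$, hence at most $\gamma(\lambda)$. Together with
$(j-1)/m<1/2$, this shows that $x\in A$.

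If $d<4$, then $j<4m_3$, so $\frac j4\varpi_3\in H_a\cap A$. The root
$0120=\frac12(\beta-\alpha_1-2\alpha_4)\in N(\beta)$ has value $j/2$ there, and
value at most $(j-1)/2$ at $x$. By convexity it takes an integer value on
$H_a\cap A$.

If $d=4$, then $j=4$, $m=8$ and $m_1$ is even. The root
$0121=\frac12(\beta-\alpha_1)\in N(\beta)$ has value $2-m_1/4$ at $\lambda/2$,
which is an integer unless $m_1=2$. If $m_1=2$, then $m_4\le1$. The root
$1120=\frac12(\beta+\alpha_1-2\alpha_4)\in N(\beta)$ is then at least $2$ at
$\lambda/2$ and less than $2$ at $x$. So it takes the value $2$ on $H_a\cap A$.
\end{proof}

\section{Divisors over affine Schubert varieties}\label{sec:div}

We now attach valuations to pieces of walls, and show that all essential
valuations arise in this way. For affine flag varieties, and in particular for
the normality of their Schubert varieties, we refer to \cite{Kum02}.

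\subsection{Panels}

Let $\GG$ be the loop group of the simply connected cover of $G$. It acts on its
affine building, in which $V$ is an apartment. As base alcove we take
\[
 C_0=\{x:\ -1<\alpha(x)<0\text{ for all }\alpha>0\}.
\]
Let $I\subset\GG$ be its stabilizer. The reflections in the walls of $C_0$ are
the simple reflections of the affine Weyl group, and a proper subset $J$ of
them defines a parahoric subgroup $P_J\supset I$. We write $X_u$ for the closure
of the cell $IuI/I$, and $*$ for the Demazure product. Reduced words correspond
to minimal galleries starting at $C_0$. A gallery is minimal if it crosses each
of its walls $(\alpha,n)$ in the direction of increasing $\alpha$.

Let $P$ and $P'$ be the standard parahoric subgroups of the types of the
vertices $0$ and $\lambda$, with Weyl groups $W$ and $W'$. Then $X=X^\lambda$ is
the closure in $\GG/P'$ of the $P$-orbit of the vertex $\lambda$. Its preimage
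$\tX$ in $\GG/I$ is a Zariski locally trivial bundle over $X$ with fiber $P'/I$.
We have $\tX=X_w$, where $wC_0=\lambda-C_0$. The element $w$ is the longest in
$WwW'$, and the walls separating $C_0$ from $wC_0$ are those of $R$. By
\cite{EM99,MOV05}, the smooth locus of $\tX$ is the union of the cells indexed
by $WwW'$.

A reduced word $w=s_1\cdots s_\ell$ gives the Bott--Samelson variety
\[
 B=P_{s_1}\times^I\dots\times^IP_{s_\ell}/I\longrightarrow\tX.
\]
The complement of the open cell in $B$ is a simple normal crossing divisor with
components $D_l$, where $D_l$ is defined by the condition that the $l$-th factor
lies in $I$. The valuation $\ord_{D_l}$ depends only on the factorization
$w=(s_1\cdots s_{l-1})\,s_l\,(s_{l+1}\cdots s_\ell)$. Equivalently, it depends only
on the codimension one face $f$ crossed at the $l$-th step of the gallery. We
call such a face a \emph{panel}, and denote the valuation by $\nu_f$. A panel is
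\emph{inner} if it lies in the interior of $A$.

Write $w=w_0w_\lambda w'$, where $w_0$ is the longest element of $W$, $w_\lambda$
is the shortest element of $WwW'$, and $w'\in W'$. The lengths add. The factor
$w_0$ crosses the walls of level $0$, and $w_\lambda$ crosses the walls of $\Ro$.
The alcoves in $A$ are those on the minimal galleries from $w_0C_0$ to
$w_0w_\lambda C_0$. We call a reduced word for $w$ \emph{adapted} if it refines
this factorization.

\begin{lemma}\label{lem:inner}
For an adapted word, the preimage of $\Sing\tX$ in $B$ is the union of the
$D_l$ that correspond to letters of $w_\lambda$. In particular, $\nu_f$ is
centered in $\Sing\tX$ for every inner panel $f$.
\end{lemma}

\begin{proof}
A point outside these divisors maps to $Pw_\lambda P'/I$. A point on one of them
maps to $PuP'/I$ for some $u<w_\lambda$.
\end{proof}

We also need Chevalley's formula \cite{Dem74,Kum02}. Let $a_l$ be the $l$-th wall
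crossed. For a dominant affine weight $\Lambda$, the extremal coordinate of
weight $w\Lambda$ is a section of a line bundle on $X_w$. It does not vanish on
the open cell, and it vanishes along $D_l$ to order
$\langle s_{l+1}\cdots s_\ell\Lambda,\alpha_{s_l}^\vee\rangle$. Up to a sign
independent of $l$, this is the value of $w\Lambda$ on $a_l^\vee$. Taking
differences, we obtain the following statement, valid for any reduced word of
any element $w$.
\begin{enumerate}
\item[(C)] For each integral linear form $\varphi$ on the lattice spanned by the
affine coroots, $\sum_l\varphi(a_l^\vee)D_l$ is the pull-back of a Cartier
divisor on $X_w$.
\end{enumerate}

\subsection{Charts}

Let $w=pyq$ with lengths adding, and let $\Omega/I$ be a smooth open union of
cells of $X_y$. The smooth variety
\[
 M=IpI\times^I\Omega\times^IIqI/I
\]
maps birationally to $\tX$. It has one cell $M_u$ for each cell $IuI/I$ of
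$\Omega/I$. We call $M_u$ \emph{regular} if the lengths add in $puq$ and
$puq\in WwW'$. We call it \emph{singular} if it maps to $\Sing\tX$, that is, if
$p*u*q\notin WwW'$.

\begin{definition}
The variety $M$ is a \emph{chart} if each cell is regular or singular, and the
union of the singular cells has pure codimension one. A panel $f$
\emph{belongs} to $M$ if its factorization is $(py_1)\,s\,(y_2q)$, where
$y=y_1sy_2$ with lengths adding and $u=y_1*y_2$ indexes a cell of $M$. In this
case the center of $\nu_f$ on $M$ is the closure of $M_u$. The panel is
\emph{contractible} if this center has codimension at least two in some chart.
Two panels are \emph{linked} if they belong to a common chart and have the same
divisor as center.
\end{definition}

\begin{lemma}\label{lem:chart}
Linked panels define the same valuation. If $f$ is contractible, then $\nu_f$ is
not essential. Both notions are preserved by the map $x\mapsto\lambda-x$.
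\end{lemma}

\begin{proof}
The first assertion is clear. The regular cells of a chart map isomorphically
onto distinct cells of $\tX_{\rm reg}$. So $M\to\tX$ is injective over
$\tX_{\rm reg}$, and it is an open immersion there by Zariski's main theorem.
The second assertion now follows from Lemma~\ref{lem:open}.

The map $x\mapsto\lambda-x$ exchanges $C_0$ and $wC_0$. Hence it equals $w\omega$,
where $\omega$ preserves $C_0$ and induces an automorphism of the affine Dynkin
diagram. The anti-automorphism $u\mapsto\omega(u)^{-1}$ fixes $w$, exchanges $W$
and $W'$, and sends the factorization of $f$ to that of $\lambda-f$. Smoothness of
$X_y$ along the cell of $u$ is unchanged by diagram automorphisms, and by
inverting both $y$ and $u$. So this anti-automorphism takes charts to charts,
and preserves the codimensions of their cells.
\end{proof}

Each point $x\in A$ gives a chart. Let $pC_0$ and $pw_JC_0$ be the alcoves
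containing $x-\varepsilon\zeta$ and $x+\varepsilon\zeta$, for small
$\varepsilon>0$. Here $J$ is the type of $x$ and $w_J$ is the longest element of
$W_J$. All walls through $x$ are in $R$, and $w=pw_Jq$ with lengths adding. Put
\[
 M(x)=IpI\times^IP_J\times^IIqI/I.
\]
The elements of $J$ correspond to the simple roots of $\Phi_x$, and so do the
Schubert divisors $X_{sw_J}\subset P_J/I$ for $s\in J$.

\begin{lemma}\label{lem:point}
For $x\in A$ the variety $M(x)$ is a chart. Its singular divisors correspond to
the simple roots $\beta$ of $\Phi_x$ with $\beta(x)>0$. Let $f$ be a panel on the
wall $(\beta,j)$ with $x$ in its closure. If $\beta$ is simple in $\Phi_x$, the
center of $\nu_f$ on $M(x)$ is the divisor corresponding to $\beta$. Otherwise
$f$ is contractible.
\end{lemma}

\begin{proof}
Let $J_0\subset J$ correspond to the walls of level $0$. Since $x$ is dominant,
conjugation by $p$ takes $J_0$ to a set of simple reflections of $W$. For
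$u\in W_{J_0}$ we have $puw_Jq=(pup^{-1})w$, and this element has length
$\ell(w)-\ell(u)$. So the cell of $uw_J$ is regular.

The other cells form the divisors $X_{sw_J}$ with $s\notin J_0$. Each of them
gives the valuation of a panel of the alcove $pw_JC_0\subset A$, lying on a wall
of positive level through $x$. Such a panel is inner, so the divisor is singular
by Lemma~\ref{lem:inner}.

The panel $f$ corresponds to a factorization $w_J=y_1sy_2$. The element $y_1y_2$
is the product of $w_J$ with the reflection of $W_J$ corresponding to $\beta$. If
this reflection is simple, $y_1*y_2=y_1y_2$ indexes the stated divisor. If not,
the lengths do not add in $y_1y_2$, and $\ell(y_1*y_2)\le\ell(w_J)-2$.
\end{proof}

\subsection{A resolution}

Call $a=(\beta,j)\in\Ro$ a \emph{candidate} if $\beta$ is simple in $\Phi_{x_a}$,
where $x_a=(j/\beta(\lambda))\lambda$. By Lemma~\ref{lem:point}, the panels on
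$H_a$ with $x_a$ in their closure are then all linked. We denote their common
valuation by $\nu_a$.

\begin{proposition}\label{prop:cand}
Every essential valuation of $\tX$ equals $\nu_a$ for some candidate $a$.
\end{proposition}

\begin{proof}
We use a resolution by galleries, a construction of Contou-Carr\`ere developed
for $X^\lambda$ by Gaussent and Littelmann \cite{GL05}. Let $x_1,\dots,x_e$ be the
successive points at which the segment from $x_0=0$ to $x_{e+1}=\lambda$ meets
the walls of $\Ro$. Let $P_i$ and $Q_i$ be the standard parahoric subgroups of
the types of $x_i$ and of the open segment $(x_i,x_{i+1})$. The smooth projective
variety
\[
 Y=P_0\times^{Q_0}P_1\times^{Q_1}\dots\times^{Q_{e-1}}P_e/Q_e
\]
parametrizes the broken paths in the building that start at $0$ and whose pieces
have the types of the segments $[x_i,x_{i+1}]$.

Such a path is geodesic exactly when its two directions at each break point are
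opposite. This means that, for $1\le i\le e$, the $i$-th factor lies in the open
$(Q_{i-1},Q_i)$-double coset of $P_i$. The geodesic paths correspond bijectively
to their endpoints, which form $\Gr^\lambda$. The other paths end at distance
less than $|\lambda|$ from $0$. So the endpoint map $Y\to X$ is a resolution, and
so is
\[
 \widetilde Y=Y\times_X\tX=P_0\times^{Q_0}\dots\times^{Q_e}P_{e+1}/I
 \longrightarrow\tX.
\]
The complement of the open double coset in $P_i$ is a union of Schubert
divisors. Hence the preimage of $\Sing\tX$ is a union of prime divisors, each
defined by a Schubert divisor in one $P_i$. Every essential valuation is given
by one of them.

Replacing each factor other than $P_i$ by its open cell identifies $M(x_i)$ with
an open subset of $\widetilde Y$. Indeed, the corresponding factorizations of
$p$ and $q$ are given by the alcoves containing $x_l-\varepsilon\zeta$ for
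$l\le i$, and $x_l+\varepsilon\zeta$ for $l\ge i$. This open subset meets the
divisors coming from $P_i$, and Lemma~\ref{lem:point} identifies their valuations.
\end{proof}

\section{Wedges and Nash valuations}\label{sec:wedge}

In this section we bound the number of Nash valuations from below. Fix an
adapted word, with Bott--Samelson variety $B$, divisors $D_l$ and walls $a_l$.
Each wall of $R$ occurs exactly once among the $a_l$.

\begin{proposition}[Indecomposable implies Nash]\label{prop:nash}
If $a_k\in\Ro$ is indecomposable, then $v=\ord_{D_k}$ is a Nash valuation of
$\tX$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:inner} and Theorem~\ref{thm:csl}, there is a wedge
\[
 \psi:S=\Spec F[\![s,t]\!]\longrightarrow\tX
\]
whose special arc is generic in $N_v$, and whose generic arc is in
$\tX_\infty^{\rm sing}\setminus N_v$. In particular $\psi$ maps the generic point
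of $L=\{s=0\}$ to the generic point of $\tX$.

Let $E\ne L$ be a prime divisor of $S$. By properness, $\psi$ lifts to $B$ on
the spectrum of the discrete valuation ring $\mathcal O_{S,E}$. Put
\[
 \wt(E)=\sum_l\ord_E(D_l)\,a_l^\vee.
\]
This is a sum of functions $c^\vee$ with $c\in R$, and it vanishes for all but
finitely many $E$. Let $\Delta$ be the Cartier divisor on $\tX$ that (C) attaches
to a linear form $\varphi$. Then
$\psi^*\Delta=\sum_E\varphi(\wt(E))\,E$. The special arc lifts to an arc
transversal to $D_k$ at its generic point, so it has order $\varphi(a_k^\vee)$
along $\Delta$. Restricting $\psi^*\Delta$ to $L$, and letting $\varphi$ vary, we
obtain
\begin{equation}\label{eq:weight}
 a_k^\vee=\sum_E(E\cdot L)\,\wt(E).
\end{equation}
The intersection numbers $E\cdot L$ are positive integers.

The origin of the generic arc is the image of the generic point of
$E_0=\{t=0\}$, and it lies in $\Sing\tX$. By Lemma~\ref{lem:inner}, we have
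$\ord_{E_0}(D_l)>0$ for some $l$ with $a_l\in\Ro$. Since $a_k$ is indecomposable,
the right side of \eqref{eq:weight} must consist of the single term $a_l^\vee$.
Thus $l=k$. The generic arc therefore lifts to an arc with origin in $D_k$, and
so it lies in $N_v$. This is a contradiction.
\end{proof}

\section{Contractions and essential valuations}\label{sec:contr}

It remains to show that a candidate which is not rigid is not essential. A
failure of (R1) will be handled by Lemma~\ref{lem:point}. For (R2) we need a
second kind of chart, obtained by contracting a family of $(-1)$-curves.

\begin{lemma}\label{lem:smooth}
Let $y=t_0t_1\cdots t_e$ be a reduced word with walls $b_0,\dots,b_e$. Let
$0<k<e$, and let $y_0$ be the word $t_1\cdots t_{e-1}$ with $t_k$ omitted. Assume
that $t_0y_0$ and $y_0t_e$ are reduced words for the same element $u$, and that
$b_0^\vee+b_e^\vee=b_k^\vee$. Then the cells of $y$, $t_0y$, $yt_e$ and $u$ form a
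smooth open subset of $X_y$.
\end{lemma}

\begin{proof}
These four elements form the Bruhat interval $[u,y]$, which has length two. So
the union of their cells is open. As $X_y$ is normal, we only have to prove
smoothness along the cell of $u$.

Let $\pi:B\to X_y$ be the Bott--Samelson map, and let $B'$ be the complement of
the $D_l$ with $l\ne0,k,e$. Since
$P_{t_0}\times^IIy_0I\simeq Iy_0I\times^IP_{t_e}$, we have
\[
 D_k\cap B'\ \simeq\ Iy_0I\times^IP_{t_e}\times^IP_{t_e}/I.
\]
On this variety $\pi$ is a $\PP^1$-bundle over the union of the cells of $y_0$
and $u$, and $D_0$ and $D_e$ cut out sections. The rest of $B'$ maps to the cells
of $y$, $t_0y$, $yt_e$ and $t_0yt_e$. None of these is $u$; for the last one, note
that $t_0u<u$.

Let $\Gamma$ be the fiber of the bundle over a point of the cell of $u$. It is
complete, and it is open in the fiber of $\pi$. The fibers of $\pi$ are
connected, so $\Gamma$ is the whole fiber. We have
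$D_0\cdot\Gamma=D_e\cdot\Gamma=1$, and $D_l\cdot\Gamma=0$ for $l\ne0,k,e$. By (C),
$\sum_l(D_l\cdot\Gamma)\,b_l^\vee=0$. Hence $D_k\cdot\Gamma=-1$.

By $I$-equivariance, near the cell of $u$ the map $\pi$ is the product of this
cell with a birational morphism from a smooth surface to a normal surface. That
morphism contracts a single $(-1)$-curve, so its target is smooth.
\end{proof}

\begin{lemma}\label{lem:R2}
Let $a=(\beta,j)\in\Ro$ violate {\rm(R2)}. Then the panel $f$ at which the line
$\tau\mapsto\tau\lambda+\varepsilon\zeta$ crosses $H_a$ is contractible.
\end{lemma}

\begin{proof}
Choose an adapted word $s_1\cdots s_\ell$ whose middle part follows the line. Let
$a=a_k$, and let $a_l=(\alpha,n)\in\Ro$ be the first later wall with
$s_\beta\alpha<0$. By assumption $\langle\beta,\alpha^\vee\rangle=1$.

Omit the letter $s_k$. This reflects the rest of the gallery in $H_a$. For
$k<h<l$, the reflection $s_\beta$ takes the root of $a_h$ to a positive root. So
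the new gallery crosses all its walls in the increasing direction up to the
letter $s_{l-1}$. Up to this point it is minimal, and it has arrived at a
dominant alcove.

The letter $s_l$ then crosses a wall in the decreasing direction. This wall has
level at least $0$, so it was crossed before. The earlier crossing precedes
$s_k$, because $s_{k+1}\cdots s_l$ is reduced. Thus the wall is $a_i$ for some
$i<k$. If its level is $0$, it bounds the dominant chamber. In that case we change
the word for $w_0$ so that $s_i$ is its last letter.

Let $y=s_i\cdots s_l$, and let $y_0$ be $s_{i+1}\cdots s_{l-1}$ with $s_k$ omitted.
We have shown that $s_iy_0$ is reduced and equal to $y_0s_l$. Since $H_{a_i}$ is
the mirror image of $H_{a_l}$ in $H_a$, and $s_\beta\alpha<0$, we also have
\[
 a_i^\vee+a_l^\vee=\langle\beta,\alpha^\vee\rangle\,a_k^\vee=a_k^\vee.
\]
This relation is preserved by the affine Weyl group, so Lemma~\ref{lem:smooth}
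applies to $y$. Form $M$ from the open subset given there, with
$p=s_1\cdots s_{i-1}$ and $q=s_{l+1}\cdots s_\ell$.

The cell of $y$ is regular. The cells of $ys_l$ and $u=s_iy_0$ are singular by
Lemma~\ref{lem:inner}, and the second lies in the closure of the first. The cell
of $s_iy$ is singular if $a_i$ has positive level, again by
Lemma~\ref{lem:inner}. Otherwise it is regular, since $s_i$ is then the last
letter of $w_0$. So $M$ is a chart. The center of $\nu_f$ on it is the cell of
$u$, which has codimension two.
\end{proof}

\begin{proposition}[Essential implies rigid]\label{prop:ess}
If $a$ is a candidate and $\nu_a$ is essential, then $a$ is rigid.
\end{proposition}

\begin{proof}
Let $a=(\beta,j)$ be any candidate. Let $\mathcal F(a)$ be the set of panels that
can be joined, by a chain of linked panels, to a panel on $H_a$ with $x_a$ in its
closure. They all define $\nu_a$. We claim that $a$ satisfies (R1) and (R2) if
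$\mathcal F(a)$ contains no contractible panel.

For (R2) this is Lemma~\ref{lem:R2}, since the panel considered there has $x_a$
in its closure. For (R1), note that the convex set $H_a\cap A$ is covered by the
closures of the finitely many inner panels on $H_a$. Suppose that
$x\in H_a\cap A$ lies in the closure of such a panel from $\mathcal F(a)$. By
Lemma~\ref{lem:point}, $\beta$ is simple in $\Phi_x$, and every panel on $H_a$
with $x$ in its closure is in $\mathcal F(a)$. The set of these points $x$ is
therefore open and closed in $H_a\cap A$. It contains $x_a$, so it is all of
$H_a\cap A$. By (N2) this proves (R1), and the claim.

Now assume that $\nu_a$ is essential. By Lemma~\ref{lem:chart}, $\mathcal F(a)$
contains no contractible panel. The wall $\bar a$ is also a candidate, because
$\Phi_{\lambda-x}=\Phi_x$. By the same lemma, $x\mapsto\lambda-x$ takes
$\mathcal F(a)$ to $\mathcal F(\bar a)$, and the latter contains no contractible
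panel either. The claim applies to both $a$ and $\bar a$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
By Propositions \ref{prop:cand} and \ref{prop:ess} and Theorem~\ref{thm:rigid},
every essential valuation of $\tX$ is $\nu_a$ for an indecomposable candidate
$a$. Combining this with Proposition~\ref{prop:nash} and Theorem~\ref{thm:nash},
we get
\[
 \#\{\text{essential}\}\ \le\ \#\{\text{indecomposable}\}\ \le\
 \#\{\text{Nash}\}\ \le\ \#\{\text{essential}\}.
\]
So the Nash map of $\tX$ is bijective, every indecomposable wall is a candidate,
and $a\mapsto\nu_a$ is a bijection from the indecomposable walls onto the
essential valuations. Lemma~\ref{lem:fib} carries these conclusions over to
$X^\lambda$.

A valuation that is essential over an open subset $U\subset X^\lambda$ is
essential over $X^\lambda$, since resolutions restrict to resolutions. It is
therefore a Nash valuation of $X^\lambda$, and hence of $U$. The product of a
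transversal slice with an affine space is such an open subset. Another
application of Lemma~\ref{lem:fib} gives the statement about slices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We count the indecomposable walls $(\beta,j)$. Those with $\beta$ simple give the
first sum, by Lemma~\ref{lem:indec}. Let $\beta$ be nonsimple. The preceding proof
shows that indecomposable walls are rigid. So, by the proof of
Lemma~\ref{lem:tame} and by Lemma~\ref{lem:indec}(2), the wall is indecomposable
if and only if $\beta(\lambda)=2$ and $m_i>0$ for every descent $\alpha_i$. The
latter condition means that $\langle\alpha_i,\beta^\vee\rangle\le m_i$ for all
$i$. Write $\beta=\sum_{i\in J}n_i\alpha_i$, with support $J$. When both
conditions hold,
\[
 2=\sum_{i\in J}n_i\langle\alpha_i,\beta^\vee\rangle\le\sum_{i\in J}n_im_i=2,
\]
so $m_i=\langle\alpha_i,\beta^\vee\rangle$ for all $i\in J$. Thus $\beta$ is
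dominant on its support, that is, $\beta=\theta_J$. Conversely, if $J$ is as in
the statement, then $\theta_J$ satisfies both conditions.
\end{proof}

\begin{example}\label{ex:C}
Let $\Phi$ have type $C_n$ with $n\ge2$, with positive roots $e_i\pm e_k$ for
$i<k$ and $2e_i$. Take $\lambda=m\varpi_1=(m,0,\dots,0)$ with $m\ge2$. The $m-1$
walls $(e_1-e_2,j)\in\Ro$ are indecomposable. So are the $m$ walls $(2e_1,j)$ with
$j$ odd, since no other element of $R$ gives a function with odd constant term.
For every other $a\in\Ro$, the function $a^\vee$ is the sum of some
$(e_1-e_2,j)^\vee$ with $0<j<m$ and of terms of level $0$.

Hence $X^\lambda$ has exactly $2m-1$ Nash valuations. Its singular locus is
irreducible, with a transversal surface singularity of type $A_{m-1}$
\cite{MOV05}. This accounts for $m-1$ of the valuations. The other $m$ are
centered on smaller orbits.
\end{example}

\begin{thebibliography}{MOV05}

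\bibitem[BLM22]{BLM22} D.~Bourqui, K.~Langlois, and H.~Mourtada, \emph{The Nash
problem for torus actions of complexity one}, preprint, 2022.

\bibitem[Dem74]{Dem74} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de
Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974),
53--88.

\bibitem[dF13]{dF13} T.~de~Fernex, \emph{Three-dimensional counter-examples to
the Nash problem}, Compos. Math. \textbf{149} (2013), 1519--1534.

\bibitem[dF16]{dF16} T.~de~Fernex, \emph{The space of arcs of an algebraic
variety}, arXiv:1604.02728.

\bibitem[dFD16]{dFD16} T.~de~Fernex and R.~Docampo, \emph{Terminal valuations and
the Nash problem}, Invent. Math. \textbf{203} (2016), 303--331.

\bibitem[dFW23]{dFW23} T.~de~Fernex and S.-H.~Wang, \emph{Families of jets of arc
type and higher (co)dimensional Du Val singularities}, arXiv:2306.08291.

\bibitem[DN17]{DN17} R.~Docampo and A.~Nigro, \emph{The arc space of the
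Grassmannian}, Adv. Math. \textbf{306} (2017), 1269--1332.

\bibitem[EM99]{EM99} S.~Evens and I.~Mirkovi\'c, \emph{Characteristic cycles for
the loop Grassmannian and nilpotent orbits}, Duke Math. J. \textbf{97} (1999),
109--126.

\bibitem[FP12]{FP12} J.~Fern\'andez de Bobadilla and M.~Pe Pereira, \emph{The Nash
problem for surfaces}, Ann. of Math. (2) \textbf{176} (2012), 2003--2029.

\bibitem[GL05]{GL05} S.~Gaussent and P.~Littelmann, \emph{LS galleries, the path
model, and MV cycles}, Duke Math. J. \textbf{127} (2005), 35--88.

\bibitem[GP07]{GP07} P.~D. Gonz\'alez P\'erez, \emph{Bijectiveness of the Nash map
for quasi-ordinary hypersurface singularities}, Int. Math. Res. Not. IMRN (2007),
no.~19.

\bibitem[IK03]{IK03} S.~Ishii and J.~Koll\'ar, \emph{The Nash problem on arc
families of singularities}, Duke Math. J. \textbf{120} (2003), 601--620.

\bibitem[JK13]{JK13} J.~M. Johnson and J.~Koll\'ar, \emph{Arc spaces of $cA$-type
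singularities}, J. Singul. \textbf{7} (2013), 238--252.

\bibitem[Kum02]{Kum02} S.~Kumar, \emph{Kac--Moody groups, their flag varieties
and representation theory}, Progress in Mathematics, vol.~204, Birkh\"auser, 2002.

\bibitem[LJ80]{LJ80} M.~Lejeune-Jalabert, \emph{Arcs analytiques et r\'esolution
minimale des singularit\'es des surfaces quasi-homog\`enes}, S\'eminaire sur les
singularit\'es des surfaces, Lecture Notes in Math., vol.~777, Springer, 1980.

\bibitem[MOV05]{MOV05} A.~Malkin, V.~Ostrik, and M.~Vybornov, \emph{The minimal
degeneration singularities in the affine Grassmannians}, Duke Math. J.
\textbf{126} (2005), 233--249.

\bibitem[Nas95]{Nas95} J.~F. Nash, Jr., \emph{Arc structure of singularities},
Duke Math. J. \textbf{81} (1995), 31--38.

\bibitem[Reg06]{Reg06} A.~J. Reguera, \emph{A curve selection lemma in spaces of
arcs and the image of the Nash map}, Compos. Math. \textbf{142} (2006), 119--130;
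corrigendum, ibid. \textbf{157} (2021).

\end{thebibliography}

\end{document}
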